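\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\torus}{{\mathbb{T}^d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Super convergence of ergodic averages for chaotic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Along a Diophantine quasiperiodic orbit, smoothly weighted time averages of smooth functions converge faster than every power of the averaging time. This behavior, called super convergence, is widely used to tell regular motion from chaos. We show that it also occurs for the most random systems of ergodic theory. Every hyperbolic automorphism of a torus has fully supported invariant measures that are isomorphic to Bernoulli shifts and for which, along almost every orbit, the weighted averages of all smooth functions super converge. Such measures approximate any invariant measure, including Lebesgue measure, with arbitrarily small loss of entropy. Hence super convergence implies neither zero entropy nor the presence of a single periodic or quasiperiodic component in the motion.
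\end{abstract}

\section{Introduction}

\textbf{Quasiperiodicity and chaos.} Let $T$ be a smooth map of a compact manifold and let $\mu$ be an invariant probability measure. At one end of the range of possible behaviors lies \textbf{quasiperiodicity}, in which $T$ acts on the support of $\mu$, in suitable smooth coordinates, as an irrational rotation of a torus. At the other end, $\mu$ is \textbf{Bernoulli}: the system $(T,\mu)$ is measurably isomorphic to the shift on a non-constant sequence of independent, identically distributed (i.i.d.) random variables. A Bernoulli measure is mixing and has positive entropy. It has no non-constant eigenfunction, so no measurable function of the state moves periodically or quasiperiodically unless it is constant.

\textbf{An example of a chaotic map.} Let $A$ be a $d\times d$ integer matrix with determinant $\pm1$ and no eigenvalue of modulus one. The map $Tx=Ax$ of $\torus=\R^d/\Z^d$ is called a \textbf{hyperbolic automorphism}. The best known one is the cat map $(x_1,x_2)\mapsto(2x_1+x_2,\,x_1+x_2)$. Every orbit of such a map has a positive Lyapunov exponent. Lebesgue measure is invariant and Bernoulli, and it has the largest entropy among invariant measures.

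\textbf{Weighted Birkhoff averages.} By a \textbf{bump function} we mean a $C^\infty$ function $w:\R\to[0,\infty)$ that vanishes outside $[0,1]$ but not identically. The usual choice is $w_0(t)=\exp(-1/(t(1-t)))$ for $0<t<1$. The associated \textbf{weighted Birkhoff average} of a function $f$ is
\begin{equation}\label{eqn:WB}
\WB_N(f)(x):=\frac{\sum_{n=0}^{N-1}w(n/N)\,f(T^nx)}{\sum_{n=0}^{N-1}w(n/N)},
\end{equation}
which is defined for all large $N$. A sequence \textbf{super converges} if its distance from its limit is $O(N^{-q})$ for every $q$. Das and Yorke \cite{DY} proved that $\WB_N(f)(x)$ super converges to $\int f\,d\mu$ for all $f\in C^\infty$ when the motion is quasiperiodic with a Diophantine rotation vector.

\textbf{Definition.} We call an invariant probability measure $\mu$ \textbf{super convergent} if both of the following hold.
\begin{itemize}
\item[(a)] There is a set of full $\mu$-measure at each point of which $\WB_N(f)$ super converges to $\int f\,d\mu$, for every $f\in C^\infty$ and every bump function.
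\item[(b)] The same sequences super converge in the norm of $L^2(\mu)$.
\end{itemize}

\textbf{The Detection Problem.} Das and Yorke remark that the weights bring no gain for a chaotic ergodic process. Numerical experiments agree: on chaotic orbits the observed error is of order $N^{-1/2}$. The contrast is sharp enough that the rate of convergence of Eq.~\ref{eqn:WB} has become a standard test for chaos \cite{SM,MS,DM,RB}. This raises the question of what the test detects. Must a super convergent measure be quasiperiodic? Must it have zero entropy? Must it at least have a non-constant eigenfunction, unless it is a point mass? Our main result answers all three questions in the negative. We write $h_\mu(T)$ for the entropy of $\mu$.

\begin{theorem}\label{thm:main}
Let $T$ be a hyperbolic automorphism of $\torus$ and let $\nu$ be any $T$-invariant Borel probability measure. Let $\mathcal U$ be a weak$^*$ neighborhood of $\nu$ and let $\varepsilon>0$. Then there is a super convergent invariant measure $\mu\in\mathcal U$ that is Bernoulli, has support $\torus$, and satisfies $h_\mu(T)>h_\nu(T)-\varepsilon$.
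\end{theorem}

We deduce this from the quantitative Theorem \ref{thm:quant} in Section \ref{sect:quant}.

\textbf{Where the difficulty lies.} It is easy to make the averages of one random sequence converge quickly: one takes differences of an i.i.d.\ sequence. Nonlinear functions of the differences still fluctuate in the usual way. In Theorem \ref{thm:main} the fluctuations of \emph{all} smooth functions cancel, to all orders, along true orbits of a fixed map. One cannot arrange this by balancing the orbit on a periodic schedule, since the schedule would produce an eigenfunction. Nor can one work inside a horseshoe, as Proposition \ref{prop:limits} shows. The proof has to use the connectedness of the torus.

\textbf{What is not claimed.} The measures in Theorem \ref{thm:main} are singular with respect to Lebesgue measure, and the convergence is not uniform in $x$. Proposition \ref{prop:limits} shows that both features are unavoidable for these maps. The theorem is therefore consistent with experiments in which the initial point is drawn from Lebesgue measure. It shows that their outcome cannot be deduced from hyperbolicity, entropy, mixing or the Bernoulli property. We do not decide whether the volume of some other smooth map can be both Bernoulli and super convergent. Our proof also uses the linearity of $T$.

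\textbf{Related methods.} For rotations, Tong and Li obtained exponential rates for analytic functions, treated infinite-dimensional tori, and proved optimality results \cite{TL1,TL2}. The link between rates of convergence and the spectral measure near frequency zero is classical; see \cite{Kac}. Levin \cite{Levin} constructed individual orbits of $x\mapsto bx \bmod 1$ with discrepancy $O(N^{-1}\log^2N)$. Those orbits are exceptional for the measure that they sample, whereas ours are typical for it. Approximation of the invariant measures of a hyperbolic map by mixing ones goes back to Sigmund \cite{Sig}.

The closest results that we know concern hyperuniform point processes, in which fluctuations of the density are suppressed. Lotz and Klatt \cite{LK} obtain suppression of high order by placing clusters of points with prescribed moments, and of infinite order for a random field. Bj\"orklund \cite{Bj1} realizes every free ergodic action of $\R^d$, $d\ge2$, by a point process with suppression of finite order, and in \cite{Bj2} he studies suppression for statistics of patterns. Theorem \ref{thm:main} concerns one-dimensional time, infinite order, and the whole algebra of smooth functions at once.

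Several of our tools are borrowed. Orbits are modified by adding homoclinic points, as in the work of Lind and Schmidt \cite{LS}. Cancellation in time comes from the Prouhet--Thue--Morse signs. Matching moments is the device of \cite{LK}, and moving errors to high frequencies, where a smooth weight does not see them, is the principle of sigma-delta modulation \cite{DD}.

\section{Applications of Theorem \ref{thm:main}}

Throughout the paper, $e(t):=\exp(2\pi\ii t)$, and $e_k(x):=e(k\cdot x)$ for $k\in\Z^d$.

\subsection{Example 1. Chaotic orbits that pass the test}

For a quasiperiodic orbit, one recovers the conjugacy to a rotation from the averages of $f(T^nx)e(-n\omega)$ at suitable frequencies $\omega$; see \cite{DY}. The next corollary exhibits many super convergent orbits for which there are no such frequencies to find.

\begin{corollary}\label{cor:dim}
For the cat map, the set of points $x$ with the following three properties has Hausdorff dimension $2$.
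\begin{itemize}
\item[(i)] The orbit of $x$ is dense and equidistributes to a Bernoulli measure.
\item[(ii)] $\WB_N(f)(x)$ super converges for all $f\in C^\infty$ and all bump functions.
\item[(iii)] $N^{-1}\sum_{n=0}^{N-1}f(T^nx)e(-n\omega)\to0$ for all continuous $f$ and all $\omega\notin\Z$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\nu$ equal to Lebesgue measure. Its entropy equals the positive Lyapunov exponent $\lambda$. Properties (i) and (ii) hold $\mu$-almost everywhere. So does (iii), by the Wiener--Wintner theorem \cite{WW}, since $\mu$ has no non-constant eigenfunction. By Young's formula \cite{Young}, a set of full $\mu$-measure has dimension at least $2h_\mu(T)/\lambda>2-2\varepsilon/\lambda$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Example 2. The cohomological equation}

Katok conjectured that if every smooth function on a closed manifold is a constant plus $u\circ T-u$ with $u$ smooth, then $T$ is smoothly conjugate to a Diophantine rotation; see \cite{Forni}. By the next corollary, solvability in $L^2$, even to all orders, is compatible with the Bernoulli property. Write $Uu:=u\circ T$.

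\begin{corollary}\label{cor:cob}
Let $\mu$ be a super convergent measure of a diffeomorphism of a compact manifold, for instance one given by Theorem \ref{thm:main}. For every $f\in C^\infty$ and every $q\ge1$ there is $u\in L^2(\mu)$ with
\[ f-\int f\,d\mu=(U-I)^qu. \]
In particular, the centered Birkhoff sums of $f$ are bounded in $L^2(\mu)$.
\end{corollary}

\begin{proof}
Let $\sigma$ be the spectral measure of $f-\int f\,d\mu$ on $[-\frac12,\frac12)$. If $|\omega|\le1/(6N)$, then $\operatorname{Re}e(n\omega)\ge\frac12$ for $0\le n<N$. Since the weights are nonnegative,
\[ \sigma\{|\omega|\le 1/(6N)\}\le4\,\Big\|\WB_N(f)-\int f\,d\mu\Big\|_{L^2(\mu)}^2 . \]
The right side super converges to $0$. Hence $(e(\omega)-1)^{-q}\in L^2(\sigma)$, and the spectral theorem provides $u$.
\end{proof}

\subsection{Example 3. Limits on possible improvements}

The eigenfunction argument in part (i) below is a classical one; see \cite{FKS}.

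\begin{proposition}\label{prop:limits}
Let $\mu$ be a weakly mixing, super convergent measure of a diffeomorphism $T$ of a compact manifold, and assume that $\mu$ is not a point mass.
\begin{itemize}
\item[(i)] The support of $\mu$ is connected. In particular, it is not contained in a Cantor set.
\item[(ii)] If $T$ is a hyperbolic automorphism, then $\mu$ is singular, and there is $f\in C^\infty$ for which $\WB_N(f)$ does not converge uniformly on the support of $\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Otherwise some smooth $f$ takes exactly the values $0$ and $1$ on the support, and $c:=\int f\,d\mu\in(0,1)$. By Corollary \ref{cor:cob}, $f-c=u\circ T-u$ with $u$ real. Then $e(u)$ is an eigenfunction with eigenvalue $e(-c)\ne1$, which contradicts weak mixing.

(ii) For $k\ne0$ the functions $e_k\circ T^n$ are orthonormal for Lebesgue measure, so $\WB_N(e_k)$ has norm at least $N^{-1/2}$. Thus $\mu$ is not Lebesgue measure, and being ergodic it is singular. If convergence were uniform for every smooth $f$, then the support would carry only one invariant measure and would therefore be a minimal set. Ma\~n\'e \cite{Mane} proved that minimal sets of expansive homeomorphisms are totally disconnected. This contradicts (i).
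\end{proof}

\section{A quantitative version of Theorem \ref{thm:main}}\label{sect:quant}

For a complex sequence $a=(a_n)$, define the seminorm
\[ \|a\|_{N,q}:=\sup_w\Big|\frac1N\sum_nw(n/N)\,a_n\Big|. \]
The supremum is over real $C^\infty$ functions $w$ that vanish outside $[0,1]$ and whose derivatives of orders $0,\dots,q$ are bounded by $1$.

\begin{theorem}\label{thm:quant}
Let $T,\nu,\mathcal U,\varepsilon$ be as in Theorem \ref{thm:main}. There is a Bernoulli measure $\mu\in\mathcal U$ with support $\torus$ and $h_\mu(T)>h_\nu(T)-\varepsilon$ that has the following property. For each $q\ge1$ there are a constant $C_q$ and an integer $s$ such that, for all $N\ge1$ and all $k\in\Z^d\setminus\{0\}$,
\begin{equation}\label{eqn:quant}
\int\Big\|\Big(e_k(T^nx)-\int e_k\,d\mu\Big)_n\Big\|_{N,4q}\,d\mu(x)\le C_q|k|^sN^{-q}.
\end{equation}
\end{theorem}

\textbf{Deduction of Theorem \ref{thm:main}.} Fix $q$ and use Ineq.~\ref{eqn:quant} with $q+2$ in place of $q$. Call its integrand $F_{N,k}$. Then
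\[ Z_q:=\sum_{N\ge1}\sum_{k\ne0}N^q|k|^{-s-d-1}F_{N,k} \]
is integrable. The Fourier coefficients of a smooth $f$ are $O(|k|^{-s-d-1})$, and the denominator in Eq.~\ref{eqn:WB} is asymptotic to $N\int w$. Therefore, for large $N$,
\[ \Big|\WB_N(f)(x)-\int f\,d\mu\Big|\le C_{f,w,q}\,Z_q(x)\,N^{-q}. \]
This gives (a) on the set where all the $Z_q$ are finite. It also gives super convergence in $L^1(\mu)$, and hence in $L^2(\mu)$ because the errors are bounded. \qed

\medskip
\textbf{Plan of the construction.} We build a random orbit as a function of i.i.d.\ variables, and let $\mu$ be the law of its initial point. The orbit is corrected at infinitely many levels. Level $j$ measures the slow fluctuations of the modes $e_\ell$ with $|\ell|\le L_j$ and cancels them by adding homoclinic points at sparse random times. The danger is that this ruins the cancellation that lower levels achieved over shorter times. We avoid it by making the correction for $e_\ell$ almost invisible to all modes of much smaller size. Corrections for large $\ell$ are then harmless, and corrections for small $\ell$ are tiny because the previous level has already done nearly all the work.

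\subsection{Frequencies and scales}

Constants $C$ and $c>0$ without a subscript, and those implied by $O(\cdot)$, depend only on $A$ and may change from line to line. Let $P^s,P^u$ be the projections onto the stable and unstable subspaces of $A$. For $k\in\Z^d$ put $k_n:=(A^{\top})^nk$, so that $e_k\circ T^n=e_{k_n}$. Fix $0<\theta<1<\Lambda$ such that
\[ \|A^nP^s\|+\|A^{-n}P^u\|\le C\theta^n\quad(n\ge0),\qquad |k_n|\le\Lambda^{|n|}|k|\quad(n\in\Z). \]
Let $p_1,\dots,p_d$ be the columns of $P^u$, regarded as points of $\torus$. Since $P^u+P^s=I$, each of them is within $C\theta^{|n|}$ of $0$ after $n$ iterates, for all $n\in\Z$. Thus for $p\in\{p_1,\dots,p_d\}$,
\begin{equation}\label{eqn:homoclinic}
|e(k_n\cdot p)-1|\le C|k|\theta^{|n|}.
\end{equation}

\begin{lemma}\label{lem:rep}
There are $c_0>0$ and a set $\K\subset\Z^d\setminus\{0\}$, containing exactly one element of each class $\{\pm k_n:n\in\Z\}$ with $k\ne0$, such that the following hold. For each $\ell\in\K$ some $p^\ell\in\{p_1,\dots,p_d\}$ satisfies $|e(\ell\cdot p^\ell)-1|\ge c_0$. The element of $\K$ in the class of $k$ has norm at most $C|k|^C$.
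\end{lemma}

\begin{proof}
The vectors $\xi_n:=(P^u)^\top k_n$ have coordinates $k_n\cdot p_i$ modulo $1$, and they form an orbit of $A^\top$. The automorphism of $\torus$ given by $A^\top$ is expansive. So if every $\xi_n$ were within a small constant $c$ of $\Z^d$, we would have $\xi_0\in\Z^d$. Since $\xi_n\to0$ as $n\to-\infty$, this forces $\xi_0=0$. Then $k_n\to0$ as $n\to\infty$, which is impossible for $k\neq0$. Hence every class contains a suitable $\ell$; choose one. If $\ell=\pm k_n$, then Ineq.~\ref{eqn:homoclinic} gives $|n|\le C\log(2|k|)$, and so $|\ell|\le C|k|^C$.
\end{proof}

No eigenvalue of $A$ is a root of unity. Consequently, for $k,\ell\in\K$,
\begin{equation}\label{eqn:distinct}
k_n\ne-\ell\ \text{ for all }n,\qquad k_n=\ell\ \text{ only if }k=\ell\text{ and }n=0.
\end{equation}

\textbf{Scales.} Fix an integer $m_0\ge1$ with $\theta^{m_0}\Lambda<1$ and a number $\gamma\in(0,1]$ with $\theta\Lambda^\gamma\le1$. Starting from a large integer $L_1$, define for each \textbf{level} $j\ge1$
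\begin{gather*}
H_j:=L_j^{6d+13},\qquad L_{j+1}:=H_j^2,\qquad m_j:=m_0+j,\qquad r_j:=\lceil(\log L_j)^2\rceil,\\
K_j:=m_jL_j^{2d+2},\qquad G_j:=r_jK_j,\qquad B_j:=(2^{m_j}r_j)^{m_j}.
\end{gather*}
We omit the index $j$ when the level is understood. The ratio $\log B_j/\log L_j$ tends to $0$ as $j\to\infty$. It also tends to $0$ uniformly in $j$ as $L_1\to\infty$. We will use finitely many inequalities of the form $CB^C\le L^{1/10}$, and we take $L_1$ so large that they hold at every level.

\textbf{Definition.} A quantity depending on the level $j$ and on $k\in\K$ is \textbf{negligible}, written $\negl$, if for every $q$ there are $C_q$ and $s$ such that its modulus is at most $C_q|k|^sL_j^{-q}$. The constants may depend on the fixed parameters of the construction, but not on $j$, $k$, $N$ or any other variable.

A negligible quantity remains negligible when multiplied by a fixed power of $L$ or of $|k|$. The quantities $\theta^r$ and $2^{-r}$ are negligible. When checking the definition for a given $q$ we may ignore finitely many levels, provided the quantity is polynomially bounded in $|k|$ at each of them. This will always be the case.

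For $0<\eta\le1$, $0\le i\le m$ and $p\in\{p_1,\dots,p_d\}$, we have
\begin{equation}\label{eqn:key}
\sum_{n\in\Z}(1+|k_n|)\,|e(k_n\cdot p)-1|^{2m}\min(1,\eta|k_n|)^m\le B^C|k|^{m_0+1}\big(|k|^2\eta^\gamma\big)^i.
\end{equation}
To see this, apply Ineq.~\ref{eqn:homoclinic} to $m_0$ of the $2m$ factors. Together with $1+|k_n|$ they form a series with sum at most $C|k|^{m_0+1}$. Pair $i$ further factors with copies of $\min(1,\eta|k_n|)\le(\eta\Lambda^{|n|}|k|)^\gamma$. Each pair is at most $C|k|^2\eta^\gamma$. All remaining factors are at most $2$.

\subsection{Sites: corrections of adjustable size}

Adding a homoclinic point to an orbit is a discrete change of size one. We now combine many such changes into a correction that is, for our purposes, linear in a real parameter.

\textbf{Labels.} A \textbf{label} of level $j$ is a pair $(\ell,z)$, where $\ell\in\K$, $|\ell|\le L$, and $z$ is one of the $(3L)^d$ points of $(\frac1{3L}\Z/\Z)^d$. Fix a label. Put $p:=p^\ell$ and $\delta:=\ell/(2|\ell|^2)\in\R^d$, so that $\ell\cdot\delta=\frac12$. The polynomial
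\[ P(\zeta):=\sum_{i=1}^m(-1)^{i+1}\frac{m!}{i}(\zeta-1)^i \]
has integer coefficients and satisfies
\begin{equation}\label{eqn:log}
|P(e(t))-2\pi\ii\,m!\,t|\le B^C(1+|t|)\min(1,|t|)^m\qquad(t\in\R).
\end{equation}
For $|t|\le\frac1{20}$ this follows from the series of the logarithm, and otherwise from the triangle inequality.

The \textbf{digits} are the $2r$ numbers $\pm2^{-i}/L$, $1\le i\le r$. For each digit $v$, multiply out all but one factor $e(\kappa\cdot p)-1$ on the left side below, without collecting terms. This gives an identity in $\kappa\in\Z^d$,
\begin{multline}\label{eqn:expand}
e(\kappa\cdot z)\,(e(\kappa\cdot p)-1)^{2m}(e(\kappa\cdot\delta)-1)^m\,P(e(v\,\kappa\cdot\delta))\\
=(e(\kappa\cdot p)-1)\sum_{i\in I_v}\epsilon_i\,e(\kappa\cdot z_i),
\end{multline}
with $\epsilon_i=\pm1$ and $z_i\in\torus$; integer coefficients are written as repeated terms. Number the terms so that the sets $I_v$ partition $\{1,\dots,R\}$. The number $R\le B^C$ does not depend on the label. The point $z$ itself occurs among the $z_i$.

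\textbf{Sites and slots.} Let $\chi(a)$ be $+1$ or $-1$ according as the binary digit sum of $a$ is even or odd. Put $\tau_i:=5r(2^mR+i)$. A \textbf{site} with label $(\ell,z)$ at time $t\in\Z$ has a \textbf{slot} at each of the times
\[ t'=t+a\tau_i,\qquad 1\le i\le R,\quad 1\le a<2^m. \]
These times are distinct, since $0<ai<2^mR$, and so they are at least $5r$ apart. The slot has the \textbf{sign} $\epsilon:=-\epsilon_i\chi(a)$. Its \textbf{prescribed point} is $z_i$ if $\epsilon=1$ and $z_i+p$ if $\epsilon=-1$. Its \textbf{window} is $[t'-2r,t'+2r]$. All the windows lie in $[t,t+\rho]$, where
\[ \rho=\rho_j:=20r4^mR,\qquad 2^j\le\rho_j\le B_j^C\le L_j^{1/2}. \]
We identify the site with this interval.

To \textbf{flip} the slot is to replace an orbit $(x_n)$ by the orbit $(x_n+\epsilon T^{n-t'}p)$. If $x_{t'}$ is exactly the prescribed point, then for either sign the flip changes $e_k(x_{t'+n})$ by
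\begin{equation}\label{eqn:ideal}
\epsilon\,e(k_n\cdot z_i)\,(e(k_n\cdot p)-1).
\end{equation}
To \textbf{set the site to} $u\in[-1/L,1/L]$, use the binary expansion to choose distinct digits whose sum is within $2^{-r}$ of $u$. Then flip all the slots whose index $i$ lies in $I_v$ for a chosen digit $v$. For a function $W$ on $\R$, the \textbf{response} $\mathcal R_k(W)$ of the site is the sum, over all flipped slots and all $n\in\Z$, of $W(t'+n)$ times the expression in Eq.~\ref{eqn:ideal}. Finally, put
\[ g_\ell(\kappa):=2\pi\ii\,m!\,(\kappa\cdot\delta)\,(e(\kappa\cdot p)-1)^{2m}(e(\kappa\cdot\delta)-1)^m . \]

\begin{lemma}\label{lem:site}
Let $k\in\K$ and $1\le q\le m$, and let $W$ be smooth with $|W|\le1$. The response of a site with label $(\ell,z)$ at time $t$, set to $u$, is
\begin{multline}\label{eqn:response}
\mathcal R_k(W)=u\sum_{n\in\Z}e(k_n\cdot z)\,g_\ell(k_n)\,W(t+n)\\
+\negl+O\big(|k|B^{C(q+1)}\|W^{(q)}\|_\infty\big).
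\end{multline}
Moreover $|g_\ell(\ell)|\ge B^{-C}$, and for $0\le i\le m$,
\begin{equation}\label{eqn:g}
\sum_n|g_\ell(k_n)|\le B^C|k|^{m_0+1}\big(|k|^2|\ell|^{-\gamma}\big)^i,\qquad \sum_{n:\,|k_n|>L}|g_\ell(k_n)|=\negl.
\end{equation}
\end{lemma}

\begin{proof}
We have $|g_\ell(\ell)|\ge c_0^{2m}\ge B^{-C}$. Since $|e(\kappa\cdot\delta)-1|\le\pi\min(1,|\kappa|/|\ell|)$, the first bound in Eq.~\ref{eqn:g} is Ineq.~\ref{eqn:key} with $\eta=1/|\ell|$. With $\eta=1/L$, the left side of Ineq.~\ref{eqn:key} is negligible, because any fixed $i$ is admissible at all but finitely many levels. This gives the second bound.

The sum $\sum_{a=0}^{2^m-1}\chi(a)W(t+a\tau_i)$ is, up to sign, an $m$-fold difference of $W$ with steps $\tau_i,2\tau_i,\dots,2^{m-1}\tau_i$. Its modulus is at most $2^m\rho^q\|W^{(q)}\|_\infty$. The term $a=0$ is $W(t)$, so for every $n$,
\[ -\sum_{a=1}^{2^m-1}\chi(a)\,W(t+a\tau_i+n)=W(t+n)+O\big(2^m\rho^q\|W^{(q)}\|_\infty\big). \]
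Insert this in the definition of $\mathcal R_k(W)$. By Ineq.~\ref{eqn:homoclinic}, the errors add up to the last term of Eq.~\ref{eqn:response}. What remains is the sum, over $n$ and the chosen digits $v$, of $W(t+n)$ times the expression in Eq.~\ref{eqn:expand} at $\kappa=k_n$.

Now replace $P(e(v\,k_n\cdot\delta))$ by $2\pi\ii\,m!\,v\,k_n\cdot\delta$. Since $|v\,k_n\cdot\delta|\le|k_n|/L$, the cost is negligible by Ineq.~\ref{eqn:log} and by Ineq.~\ref{eqn:key} with $\eta=1/L$. Replacing the sum of the chosen digits by $u$ costs at most $2^{-r}\sum_n|g_\ell(k_n)|$, which is also negligible.
\end{proof}

\subsection{The random orbit}

\textbf{Kits.} There are at most $(3L)^{2d}\le L^{2d+1}$ labels of level $j$. Number them $\iota=0,1,2,\dots$. A \textbf{kit} of level $j$ starting at time $t$ has, for the label numbered $\iota$, one site at each of the $m$ times
\[ t_a:=t+\iota L+aL^{2d+2},\qquad 0\le a<m. \]
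Its sites start at least $L$ apart and lie in $[t,t+K]$.

\textbf{The random input.} Let $D$ be a large integer with $D^2\le L_1$. At each time $n\in\Z$, choose a point $V_n\in\torus$ with law $\nu$. Place a mark of level $0$ at $n$ with probability $1/D$, and for each $j\ge1$ a mark of level $j$ with probability $1/(10K_j)$. All these choices are independent. Everything below is a measurable function of this i.i.d.\ input and commutes with translation of time.

A mark of level $j\ge1$ with no other mark of that level within distance $2K_j$ starts a \textbf{candidate} kit. The sites of candidate kits of level $j$ start at least $L_j$ apart. By stationarity, for a fixed interval containing $|I|$ integers,
\begin{equation}\label{eqn:density}
\E\,\#\{\text{candidate sites of level $j$ meeting }I\}\le(|I|+\rho_j)/L_j .
\end{equation}
A candidate kit of level $j$ starting at $t$ is \textbf{active} if no candidate site of a higher level meets $[t-K_j,t+2K_j]$. The windows of the slots of all active kits, at all levels, are pairwise disjoint. Only these slots will be flipped.

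\textbf{The initial orbit.} Let $y^*_n:=T^{n-t}V_t$, where $t$ is the last mark of level $0$ in $(n-D^2,n]$. If there is no such mark, let $y^*_n:=V_n$. Each $y_n^*$ has law $\nu$. If $n$ lies in the window of a slot $t'$ of an active kit, let $y_n$ be the image of its prescribed point under $T^{n-t'}$. Otherwise let $y_n:=y_n^*$.

Let $\Delta_n\in[-\frac12,\frac12)^d$ represent $y_{n+1}-Ty_n$, and call $n$ a \textbf{jump} if $\Delta_n\ne0$. Substitution shows that
\[ x^0_n:=y_n+\sum_{i\ge n}A^{n-i-1}P^u\Delta_i-\sum_{i<n}A^{n-i-1}P^s\Delta_i \]
is an orbit of $T$. We will obtain the orbit $x^j$ from $x^{j-1}$ by flipping slots of level $j$. Whichever slots are flipped,
\begin{equation}\label{eqn:series}
x^j_n=y_n+\sum_{i\in\Z}\xi^j_{n,i},\qquad |\xi^j_{n,i}|\le C\theta^{|n-i|},
\end{equation}
where $\xi^j_{n,i}=0$ unless $i$ is a jump or a flipped slot of level at most $j$. Each slot is flipped at most once. Hence $x^j$ converges coordinatewise to an orbit $x=(x_n)$, which has an expansion of the same form.

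\textbf{The rule at level $j$.} Suppose that $x^{j-1}$ has been defined. Let $\tilde x_n$ be obtained from the expansion of $x^{j-1}_n$ in Eq.~\ref{eqn:series} by keeping only the terms with $|i-n|\le r_j$. It is within $C\theta^r$ of $x^{j-1}_n$. For $\ell\in\K$ put
\[ b^j_\ell:=\E\,e_\ell(\tilde x_0),\qquad a^\ell_n:=e_\ell(\tilde x_n)-b_\ell^j. \]
Let $\Psi$ be the moving weighted average of length $H$:
\[ (\Psi a)_n:=\sum_i\psi_i\,a_{n+i},\qquad \psi_i:=\frac{w_0(i/H)}{\sum_{i'}w_0(i'/H)}\le\frac CH . \]
The slow part of $a^\ell$, which we intend to cancel, is
\begin{equation}\label{eqn:Y}
Y^\ell:=a^\ell-(I-\Psi)^ma^\ell=\sum_{i=0}^{m-1}(I-\Psi)^i\,\Psi a^\ell .
\end{equation}
It always satisfies $|Y^\ell_n|\le2^{m+1}$.

Call a time $n$ \textbf{good} if some active kit of level $j$ starts within distance $G$ of $n$, and $|Y_n^\ell|\le L^{-2d-4}$ for all $\ell\in\K$ with $|\ell|\le L$. Assign each good time to the active kit of level $j$ with the nearest start, taking the earlier one in case of a tie.

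Consider an active kit of level $j$ and its sites $t_0,\dots,t_{m-1}$ with a given label $(\ell,z)$. Let $\lambda_0,\dots,\lambda_{m-1}$ be the Lagrange basis polynomials for these $m$ nodes. Set the site $t_a$ to
\begin{equation}\label{eqn:setting}
u_a:=-\frac{2}{(3L)^d}\sum_{n\text{ assigned to the kit}}\lambda_a(n)\,\operatorname{Re}\frac{Y_n^\ell\,e(-\ell\cdot z)}{g_\ell(\ell)} .
\end{equation}
For these $n$ we have $|n-t_a|\le2G$, so $|\lambda_a(n)|\le(2rm)^m\le B^C$. There are at most $2G+1$ of them. Hence $|u_a|\le B^CL^{-2}\le1/L$, and the setting is admissible. This defines $x^j$.

\subsection{Nearly all times are good}

\begin{lemma}\label{lem:good}
The probability that time $0$ is not good at level $j$ is at most $C_qL_j^{-q}$, for every $q$.
\end{lemma}

\begin{proof}
\emph{Locality.} We claim that $\tilde x_n$ at level $j$ is determined by the values of $y$ and the starts of active kits of lower levels in $[n-L_j,n+L_j]$. This is clear for $j=1$. Suppose that it holds at each level $i<j$. The flips of level $i$ at a given time depend on $\tilde x$ at level $i$ and on the active kits of level $i$ within distance $K_i+2G_i+m_iH_i$. So they depend only on the stated data within distance $K_i+2G_i+m_iH_i+L_i\le L_{i+1}/2$. Since $r_j+1\le L_j/2$, the claim follows.

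Now repeat the construction through level $j$ with all marks of levels above $j$ erased, keeping the same constants $b^i_\ell$. Let $\hat x_n$ be the resulting version of $\tilde x_n$. By the claim and the definitions of candidate and active kits, $\hat x_n$ is a function of the input in $[n-10K,n+10K]$. Moreover $\hat x_n=\tilde x_n$ unless a candidate site of level above $j$ meets this interval. In that case we call $n$ \textbf{spoiled}.

\emph{The higher levels.} By Ineq.~\ref{eqn:density}, time $0$ is spoiled with probability at most $\sum_{i>j}(21K+\rho_i)/L_i\le3/H$. Hence
\begin{equation}\label{eqn:means}
|b^j_\ell-\E\,e_\ell(\hat x_0)|\le6/H .
\end{equation}
Let $J:=[-2mH,2mH]$. The probability that $J$ meets a candidate site of a level $i>j$ with $\rho_i>K$ is at most the sum of $2L_i^{-1/4}$ over those levels. For every $\eta>0$ we have $\rho_i\le C_\eta L_i^\eta$, so those levels satisfy $L_i\ge(L_j/C_\eta)^{1/\eta}$. The probability is therefore negligible, and we discard this event.

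There are at most $\log_2K$ levels $i>j$ with $\rho_i\le K$. Since $L_i\ge H^2$, each of them has at most one candidate site meeting $J$. Thus at most $22K\log_2K\le L^{2d+3}$ times in $[0,mH]$ are spoiled.

\emph{The size of $Y$.} Split the sum $\sum_i\psi_i\,(e_\ell(\hat x_{n+i})-\E e_\ell(\hat x_0))$ according to the residue of $i$ modulo $21K$. Each part is a sum of at most $H/K$ independent centered terms of size at most $C/H$. Hoeffding's inequality \cite{Hoe} says that a sum of $M$ independent centered real variables bounded by $\beta$ exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2M\beta^2))$. Apply it to the real and imaginary parts. The probability that the whole sum exceeds $L^{-2d-5}$ in modulus is at most
\[ CK\exp\big(-cHL^{-4d-10}/K\big)=CK\exp(-cL/m). \]
This remains negligible after summing over $|\ell|\le L$ and $0\le n\le(m-1)H$. Outside these events, Ineq.~\ref{eqn:means} and the count of spoiled times give
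\[ |(\Psi a^\ell)_n|\le L^{-2d-5}+CL^{2d+3}/H+6/H\le2L^{-2d-5} \]
for all such $\ell$ and $n$. By Eq.~\ref{eqn:Y}, $|Y^\ell_0|\le2^{m+1}L^{-2d-5}\le L^{-2d-4}$.

\emph{A nearby kit.} Consider the intervals $[5iK,5iK+K)$ for $0\le i<\lfloor r/5\rfloor$, which lie in $[0,G]$. Each contains the start of a candidate kit of level $j$ with probability at least $\frac1{10}(1-\frac1{10K})^{5K}\ge\frac1{20}$, and these events are independent. By Hoeffding's inequality, at least $r/200$ of them occur, except with probability $Ce^{-cr}$. Each of the higher sites that meet $J$ deactivates kits in at most two of the intervals. Since $2\log_2K<r/200$ for large $L_1$, an active kit remains.
\end{proof}

\subsection{The effect of one level}

The first estimate below says that level $j$ succeeds over long times. The second says that it does no harm over any length of time. We write $e_k(x^j)$ for the sequence $(e_k(x^j_n))_n$.

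\begin{lemma}\label{lem:level}
Let $k\in\K$ and $1\le q\le m_j$. Then
\begin{align}
\E\,\|e_k(x^j)-b_k^j\|_{N,q}&\le\negl+C_q|k|^{m_0+1}N^{-q/4}&&\text{for }N\ge L_{j+1},\label{eqn:long}\\
\E\,\|e_k(x^j)-e_k(x^{j-1})\|_{N,q}&\le\negl+C_q|k|L_j^{-1/2}N^{-q}&&\text{for }N\ge1.\label{eqn:short}
\end{align}
\end{lemma}

\begin{proof}
Let $W(t):=w(t/N)$, with $w$ as in the definition of $\|\cdot\|_{N,q}$. Then $|W|\le1$ and $|W^{(q)}|\le N^{-q}$. All bounds below are uniform in $w$ before expectations are taken.

Suppose that $n$ is within distance $r$ of a flipped slot of level $j$. By Eq.~\ref{eqn:series} and the disjointness of windows, $x^{j-1}_n$ is within $C\theta^r$ of $y_n$, and the other flips move it by at most $C\theta^r$. So $e_k(x^j_n)-e_k(x^{j-1}_n)$ agrees up to $O(|k|\theta^r)$ with the change given by Eq.~\ref{eqn:ideal}. If there is no such slot, the difference is $O(|k|\theta^r)$. By Ineq.~\ref{eqn:homoclinic}, the changes given by Eq.~\ref{eqn:ideal} for all the more distant slots also total $O(|k|\theta^r)$. Therefore
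\begin{equation}\label{eqn:sum}
\sum_nW(n)\big(e_k(x^j_n)-e_k(x_n^{j-1})\big)=\sum_{\text{sites}}\mathcal R_k(W)+N\cdot\negl .
\end{equation}
The sum may be taken over any finite collection of sites of active kits of level $j$ that includes all those meeting $[0,N]$.

\emph{Proof of Ineq.~\ref{eqn:long}.} If $|k|>L$, the trivial bound $2$ is already negligible. So let $|k|\le L$. In Eq.~\ref{eqn:sum}, use all sites of the active kits that start in $[-2G,N+2G]$. Every good time in $[0,N]$ is assigned to one of these kits. Since $N\ge H^2$, the kits have at most $2N$ sites and at most $2N$ assigned times in total. The error terms of Eq.~\ref{eqn:response} thus contribute at most $N(\negl+C_q|k|N^{-q/4})$.

The main terms of one kit add up to
\[ \sum_{(\ell,z)}\ \sum_{i\in\Z}e(k_i\cdot z)\,g_\ell(k_i)\sum_{a=0}^{m-1}u_aW(t_a+i). \]
Lagrange interpolation is exact for polynomials of degree less than $q$. By Taylor's formula, for each assigned time $n$,
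\[ \sum_a\lambda_a(n)W(t_a+i)=W(n+i)+O\big(B^C(2G/N)^q\big). \]
Insert Eq.~\ref{eqn:setting}. We have $|Y^\ell_n|\le L^{-2d-4}$ and $2G\le H\le N^{1/2}$. By Eq.~\ref{eqn:g}, the interpolation errors of all the kits together are $O(N|k|^{m_0+1}N^{-q/2})$.

In the remaining expression, sum first over $z$. For $\alpha\in\mathbb C$ and $\kappa\in\Z^d$,
\[ \frac2{(3L)^d}\sum_ze(\kappa\cdot z)\operatorname{Re}\big(\alpha\,e(-\ell\cdot z)\big)=\alpha\,\mathbf 1_{\kappa\equiv\ell}+\bar\alpha\,\mathbf 1_{\kappa\equiv-\ell}, \]
where the congruences are modulo $3L$. The terms with $|k_i|>L$ contribute $N\cdot\negl$ in total, by Eq.~\ref{eqn:g}. If $|k_i|\le L$, then $k_i\equiv\pm\ell$ means $k_i=\pm\ell$. By Eq.~\ref{eqn:distinct}, only the term $\ell=k$, $i=0$ survives. Summed over the kits, it equals $-\sum_{n\text{ good}}W(n)Y_n^k$.

Now $e_k(x_n^{j-1})-b_k^j=a^k_n+O(|k|\theta^r)$. Up to the errors already counted, Eq.~\ref{eqn:Y} shows that $\sum_nW(n)(e_k(x^j_n)-b^j_k)$ equals
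\[ \sum_nW(n)\big((I-\Psi)^ma^k\big)_n+\sum_{n\text{ not good}}W(n)Y^k_n . \]
The second sum is at most $2^{m+1}$ times the number of times in $[0,N)$ that are not good. By Lemma \ref{lem:good}, the expectation of this bound is $N\cdot\negl$. In the first sum, move the operator onto $W$. The transpose of $I-\Psi$ sends $W$ to $\sum_i\psi_i(W(\cdot)-W(\cdot-i))$. It commutes with differentiation, and its output is bounded by $\min(2\|W\|_\infty,H\|W'\|_\infty)$. After $m$ applications we have a function bounded by $2^m(H/N)^q\le N^{-q/4}$ and supported in an interval of length $N+mH\le2N$. Dividing by $N$ proves Ineq.~\ref{eqn:long}.

\emph{The corrections for small modes are tiny.} We claim that $\E|Y_0^\ell|$ is negligible as a function of $j$ and $\ell$. For $j\ge2$, use Ineq.~\ref{eqn:long} at level $j-1$ with $N=H_j$, and recall that $L_j$ is a fixed power of $L_{j-1}$. Any fixed $q$ is admissible for large $j$, so
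\[ \E\,\big|(\Psi e_\ell(x^{j-1}))_0-b_\ell^{j-1}\big|=\negl . \]
By stationarity, $|\E e_\ell(x_0^{j-1})-b^{j-1}_\ell|$ is then negligible, and so is $|b_\ell^j-b_\ell^{j-1}|$. Hence $\E|(\Psi a^\ell)_0|$ is negligible, and Eq.~\ref{eqn:Y} gives the claim.

It follows that
\begin{equation}\label{eqn:product}
\max_{\ell\in\K,\,|\ell|\le L}\ \E|Y^\ell_0|\,\sum_n|g_\ell(k_n)|
\end{equation}
is negligible as a function of $j$ and $k$. Indeed, given $q'$, choose $s\ge1$ with $\E|Y_0^\ell|\le C_{q'}|\ell|^sL^{-2q'}$. If $|\ell|\le L^{q'/s}$, the first factor is at most $C_{q'}L^{-q'}$, and we use Eq.~\ref{eqn:g} with $i=0$. If $|\ell|>L^{q'/s}$, we use $|Y^\ell_0|\le2^{m+1}$ and Eq.~\ref{eqn:g} with $i=\lceil s/\gamma\rceil$, for which $|\ell|^{-\gamma i}\le L^{-q'}$. In both cases the product is at most $C_{q'}B^CL^{-q'}$ times a power of $|k|$ depending only on $q'$.

\emph{Proof of Ineq.~\ref{eqn:short}.} In Eq.~\ref{eqn:sum}, use just the sites that meet $[0,N]$. By Ineq.~\ref{eqn:density}, their expected number is at most $3N\rho/L$. After division by $N$, the error terms of Eq.~\ref{eqn:response} contribute at most
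\[ \negl+C|k|B^{C(q+1)}L^{-1}N^{-q}\le\negl+C_q|k|L^{-1/2}N^{-q} \]
to the expectation. The main term of a site is at most $|u|\sum_n|g_\ell(k_n)|$. The times assigned to the relevant kits lie in $[-2G,N+2G]$, and each time is assigned at most once. By Eq.~\ref{eqn:setting}, the expected sum of these bounds is at most $NL^C$ times the quantity in Eq.~\ref{eqn:product}. This is $N\cdot\negl$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}

Let $\mu$ be the law of $x_0$. It is invariant, since $(x_n)$ is a stationary orbit.

\textbf{The rate.} Fix $q$, and suppose first that $k\in\K$. The left side of Ineq.~\ref{eqn:quant} is at most $2$, so we may assume that $N$ is large. Choose $j$ with $L_{j+1}\le N<L_{j+2}$. Then $m_j\ge4q$, and $N$ is less than a fixed power of $L_j$. Write
\[ e_k(x)-b^j_k=\big(e_k(x^j)-b_k^j\big)+\sum_{i>j}\big(e_k(x^i)-e_k(x^{i-1})\big). \]
Apply Lemma \ref{lem:level} with $4q$ in place of $q$, using Ineq.~\ref{eqn:long} for the first term and Ineq.~\ref{eqn:short} for the others. The negligible terms at the levels $i\ge j$ add up to at most $C_q|k|^sN^{-q}$ for some $s$, and $\sum_iL_i^{-1/2}<\infty$. Hence, after increasing $s$,
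\[ \E\,\|e_k(x)-b_k^j\|_{N,4q}\le C_q|k|^sN^{-q}. \]
Taking $w$ proportional to $w_0$ and using stationarity, we get a bound of the same form for $|\int e_k\,d\mu-b^j_k|$. This proves Ineq.~\ref{eqn:quant} for $k\in\K$.

For any other $k\ne0$, the sequence $e_k(x)$ is a time shift of $e_\ell(x)$ or of its complex conjugate, where $\ell\in\K$ and $|\ell|\le C|k|^C$ by Lemma \ref{lem:rep}. By stationarity, Ineq.~\ref{eqn:quant} holds for $k$ with a larger $s$.

\textbf{The support.} By Lemma \ref{lem:good}, active kits of every large level occur with positive probability. Take a site of such a kit with label $(\ell,z)$, and an index $i$ with $z_i=z$. The slots $t+\tau_i$ and $t+3\tau_i$ have opposite signs, and they are either both flipped or both left alone. In either case, Eq.~\ref{eqn:series} shows that at one of these two times the orbit $x$ is within $C\theta^{r_j}$ of $z$. So the closed ball of that radius about $z$ has positive $\mu$-measure. The points $z$ form a grid of mesh $1/(3L_j)$, and hence $\mu$ has support $\torus$.

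\textbf{The Bernoulli property.} The map sending the input to $x_0$ exhibits $(T,\mu)$ as a factor of an i.i.d.\ process, and $\mu$ is not a point mass. By Ornstein's theorem \cite{Orn}, every nontrivial factor of an i.i.d.\ process, of finite or infinite entropy, is Bernoulli.

\textbf{Closeness and entropy.} Let $D\to\infty$, with $L_1\ge D^2$. The probability that $y^*_{n+1}\ne Ty_n^*$ is at most $1/D+e^{-D}$. By Ineq.~\ref{eqn:density}, the probability that a fixed interval meets any candidate site also tends to $0$. By Eq.~\ref{eqn:series}, the distance between $x_0$ and $y_0^*$ therefore tends to $0$ in probability. Since $y^*_0$ has law $\nu$, we have $\mu\in\mathcal U$ for large $D$.

Fix a finite partition $\mathcal P$ of $\torus$ whose cells have $\nu$-null boundaries and diameters less than an expansiveness constant of $T$. Then $\mathcal P$ is a generator, so the $\mathcal P$-name of an orbit segment of length $n$, started with law $\nu$, has entropy at least $nh_\nu(T)$; see \cite{Wal}. Given the marks of level $0$, the sequence $y^*$ is a concatenation of independent segments of this kind. Conditioning does not increase entropy, so the stationary process $(\mathcal P(y_n^*))$ has entropy at least $h_\nu(T)$.

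Because the boundaries are $\nu$-null, the probability $\beta$ that $\mathcal P(x_0)\ne\mathcal P(y_0^*)$ tends to $0$ as $D\to\infty$. Fano's inequality now gives
\[ h_\mu(T)\ge h_\nu(T)+\beta\log\beta+(1-\beta)\log(1-\beta)-\beta\log\#\mathcal P . \]
For large $D$ this exceeds $h_\nu(T)-\varepsilon$. \qed

\end{document}
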